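\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{What a thinned spectrum reveals about\\ the Circular Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each eigenvalue of an $n\times n$ Haar unitary matrix $U$ is removed independently with probability $s$, and we ask what the remaining eigenvalues reveal about the whole spectrum. We find a transition when $\kappa=sn/\sqrt{\pi\log n}$ is of order one. If $\kappa\to0$, linear statistics of the whole spectrum, including the number of eigenvalues on an arc, can be recovered. If $\kappa\to\infty$, smooth linear statistics are asymptotically independent of the observed eigenvalues. We solve the critical window exactly. The Verblunsky coefficients which describe the conditional ensemble become independent with explicit Beta laws, and the observed eigenvalues explain the fraction $1/(1+\kappa)$ of the variance of $\tr U$. The proofs use critical Gaussian multiplicative chaos.
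\end{abstract}

\section{Introduction}

Measured spectra often miss some of their levels. Bohigas and Pato \cite{BP1,BP2} modelled this by deleting the eigenvalues of a random matrix at random. The statistics of the surviving eigenvalues are now well understood, see e.g.\ \cite{BeD,BDIK,CC}. Much less is known about the inverse problem: what do the surviving eigenvalues say about the complete spectrum? This is the second of the two questions raised by Charlier and Claeys in \cite{CC}. It is a version of Dyson's question on error correction for eigenvalues, see the introduction of \cite{CG}.

In \cite{CC}, the Circular Unitary Ensemble (CUE) was conditioned on the event that an arc contains no observed eigenvalue. Conditionings of this kind lead to orthogonal polynomials with a deterministic weight, which can be analysed by Riemann--Hilbert methods; see \cite{MSZ} for a recent example. An actual observer, however, sees a \emph{typical} sample and knows all of it. Claeys and Glesner \cite{CG} developed the general theory of such conditionings and showed that they preserve the determinantal structure. For the CUE, the weight is then random, with a zero at each observed eigenvalue. We are not aware of earlier large $n$ asymptotics in this situation.

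It is not obvious what to expect. Eigenvalues are very rigid. In the sine process, for instance, the points outside a bounded interval determine the number of points inside it \cite{Ghosh}. This suggests that a small fraction of missing eigenvalues does little harm. We prove that the opposite is true: deleting slightly more than $\sqrt{\log n}$ of the $n$ eigenvalues erases all information about the macroscopic fluctuations. We also describe exactly how the information disappears.

\medskip
We first define the objects involved.

\paragraph{Thinned Circular Unitary Ensemble.}
Let $\lambda$ be the uniform probability measure on the unit circle $S^1$. For a finite set $A\subset S^1$, let $\Delta(A)$ be its Vandermonde determinant and $P_A(z)=\prod_{x\in A}(z-x)$. The spectrum $\Theta$ of an $n\times n$ Haar unitary matrix $U$ has density $|\Delta(\Theta)|^2/n!$ with respect to $\lambda^n$. We remove each eigenvalue independently with probability $s\in(0,1)$, which may depend on $n$. We write $S$ for the set of removed eigenvalues, $m=\#S$ for their number, and $\Phi=\Theta\setminus S$ for the thinned spectrum. When the size of the matrix varies, we indicate it by writing $\E_n$.

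\paragraph{Conditioning on the thinned spectrum.}
Given $\Phi$, the set $S$ has density proportional to
\begin{equation}\label{posterior}
|\Delta(S)|^2\prod_{x\in S}f(x),\qquad f=|P_\Phi|^2 .
\end{equation}
We call this the \emph{conditional CUE}. Let $\phi_k$ be the monic orthogonal polynomials for the random weight $f$, so that $\int\phi_k\overline{\phi_l}\,f\,d\lambda=h_k\delta_{kl}$. The conditional CUE is the determinantal process of the orthogonal projection $\Pi$ of $L^2(f\lambda)$ onto the polynomials of degree less than $m$. It is governed by the numbers
\begin{equation}\label{alpha}
\alpha_j=\phi_{m+j}(0),\qquad 1-|\alpha_j|^2=h_{m+j}/h_{m+j-1}.
\end{equation}
Up to sign and conjugation, these are the Verblunsky coefficients of $f$ near the index $m$ \cite{Simon}. For example, Heine's formula and the identity $\Var(\tr g(U)\mid\Phi)=\|(1-\Pi)g\Pi\|_{\rm HS}^2$ give
\begin{equation}\label{trace-det}
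\big|\E(\det U\mid\Phi)\big|=|\alpha_0|,\qquad \Var(\tr U\mid\Phi)=1-|\alpha_0|^2 .
\end{equation}
Without conditioning, $\Var(\tr U)=1$.

Integrating out $S$, we find that the Janossy density of $\Phi$ contains the Toeplitz determinant $D_m(f)=h_0\cdots h_{m-1}$:
\begin{equation}\label{likelihood}
\cL_n(\Phi)=(1-s)^{\#\Phi}|\Delta(\Phi)|^2\,s^mD_m(f),\qquad m=n-\#\Phi .
\end{equation}
For an observer who does not know how many eigenvalues are missing, $n\mapsto\cL_n(\Phi)$ is the likelihood function.

\section{Statement of results}

Throughout the paper,
\begin{equation}
a=\sqrt{\pi\log n},\qquad \kappa_n=\frac{sn}{a}.
\end{equation}
We write $g_k$ for the Fourier coefficients of a function $g$ on $S^1$.

\subsection{Large $n$ asymptotics for linear statistics in the conditional CUE}

\begin{theorem}\label{thm:linear}
Let $n\to\infty$ and $\kappa_n\to\kappa\in[0,\infty]$. Then
\begin{equation}\label{explained}
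\lim_{n\to\infty}\E\big|\E(\tr U\mid\Phi)\big|^2=\frac1{1+\kappa}.
\end{equation}
More precisely, there are three cases.
\begin{enumerate}
\item[\rm I.] $\kappa=0$. There is an absolute constant $C$ such that, for all $n\ge2$, $s\in(0,1)$ and $g\in L^2(\lambda)$,
\begin{equation}\label{recovery}
\E\Var(\tr g(U)\mid\Phi)\le C\kappa_n\sum_{k\ne0}|g_k|^2\log(2+|k|).
\end{equation}
In particular, if $\kappa=0$, the number $\#(\Theta\cap\gamma)$ of eigenvalues on a given arc $\gamma$ can be computed from $\Phi$ with probability tending to $1$.
\item[\rm II.] $0<\kappa<\infty$. The random variable $\Var(\tr U\mid\Phi)$ converges in law to ${\rm Beta}(\kappa,1)$. For real trigonometric polynomials $g$, the conditional cumulants of $\tr g(U)$ of order at least $2$ converge jointly in law.
\item[\rm III.] $\kappa=\infty$. Let $g$ be real, with $g_0=0$ and $\sigma^2=\sum|k||g_k|^2<\infty$. The conditional law of $\tr g(U)$ given $\Phi$ converges weakly, in probability, to $\mathcal N(0,\sigma^2)$.
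\end{enumerate}
\end{theorem}

\begin{remark}
The limit in Case III is the limit of the unconditioned law \cite{DE}, so $\tr g(U)$ and $\Phi$ are asymptotically independent. This case contains every fixed $s$. It also contains $s=(\log n)/n$, where all but about $\log n$ eigenvalues are known exactly.
\end{remark}

\begin{remark}\label{rem:pinned}
The scale $\sqrt{\log n}$ arises as follows. Given all the other eigenvalues, an eigenvalue $x$ has density proportional to $|P_{\Theta\setminus x}|^2$. For most $x$ this density has a tall narrow peak, and $x$ is pinned. The proof shows that only about $n/\sqrt{\log n}$ eigenvalues can move over macroscopic distances. The transition takes place when a bounded number of those is removed.
\end{remark}

\subsection{Large $n$ asymptotics for the orthogonal polynomials}

Our main result is the exact solution of Case II. Define
\begin{equation}\label{G}
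G_j=\frac{n}{a\,h_{m+j-1}}=\kappa_n\,\frac{\cL_{n+j-1}(\Phi)}{\cL_{n+j}(\Phi)},\qquad m+j\ge1.
\end{equation}
We set $G_j=0$ if $m+j\le0$, and $\alpha_j=1$ if $m+j<0$.

\begin{theorem}\label{thm:main}
Let $\kappa_n\to\kappa\in(0,\infty)$. The sequence $(G_j,\alpha_j)_{j\in\mathbb Z}$ converges, in finite-dimensional distributions, to a sequence in which $1-|\alpha_j|^2=G_j/G_{j+1}$ and the following variables are independent:
\begin{equation}\label{limitlaw}
\begin{aligned}
&G_0\sim{\rm Gamma}(\kappa), && G_{j+1}-G_j\sim{\rm Exp}(1)\quad(j\ge0),\\
&G_j/G_{j+1}\sim{\rm Beta}(\kappa,1)\quad(j<0),\qquad && \arg\alpha_j\ \text{uniform}\quad(j\in\mathbb Z).
\end{aligned}
\end{equation}
In particular, the limiting $\alpha_j$ are independent and rotation invariant, with
\[
|\alpha_j|^2\sim{\rm Beta}\big(1,\kappa+\max(j,0)\big).
\]
\end{theorem}

The cumulants in Case II are fixed functions of the $\alpha_j$ (Lemma \ref{lem:cumulants}), so Theorem \ref{thm:main} identifies their limits. It also gives the limit of the likelihood function, and thus tells us how well the missing eigenvalues can be counted.

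\begin{corollary}\label{cor:mle}
Let $\kappa_n\to\kappa\in(0,\infty)$, and let $\widehat n$ be the maximum likelihood estimator of $n$ from $\Phi$, with $s$ known. For every $j\ge0$,
\[
\lim_{n\to\infty}\Prob(\widehat n=n+j)=\frac{\kappa^{\kappa+j}e^{-\kappa}}{\Gamma(\kappa+j+1)} .
\]
\end{corollary}

\begin{remark}
Chhaibi and Najnudel \cite{CN} proved that Gaussian multiplicative chaos on the circle has independent Verblunsky coefficients. This is the source of the exact formulas. For critical chaos, their laws are those of Theorem \ref{thm:main} with $\kappa=0$ and $j\ge1$. Here the index $m$ tends to infinity, and the weight $f$ has a growing number of tall peaks. We use \cite{CN} for a slightly \emph{subcritical} chaos, tilted by its own Toeplitz determinant of size $m$.
\end{remark}

\subsubsection*{Outline}

In Section \ref{sec:window} we express $G_j$ and $\alpha_j$ through rational functions with poles at the removed eigenvalues. We show that the unpinned removed eigenvalues converge to a Cox process, that the pinned ones are negligible, and that the same Cox process arises from a solvable model. The main results are proved in Section \ref{sec:proofs}. Two estimates for the CUE characteristic polynomial are proved in Appendices \ref{app:moments} and \ref{app:chaos}.

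We write $\lesssim$ for an inequality up to a constant factor. The symbol $O_P(1)$ denotes a tight sequence, and $o_P(1)$ a sequence tending to $0$ in probability.

\section{Analysis of the critical window $0<\kappa<\infty$}\label{sec:window}

\subsection{Multiplicative chaos}

Let $\xi_k$ be independent standard complex Gaussians, and let
\[
X(z)=2\,{\rm Re}\sum_{k\ge1}\frac{\xi_kz^k}{\sqrt k},\qquad \E X(z)X(w)=-2\log|1-z\bar w|,\qquad |z|,|w|<1.
\]
Harmonic functions on the disk carry the topology of locally uniform convergence. The space $\mathcal M$ of finite measures on $S^1$ carries the weak topology. Put
\[
\mm_{b,r}(dx)=(1-r^2)^{b^2}e^{bX(rx)}\lambda(dx),\qquad
\mu^\varepsilon=\Gamma(\varepsilon)\lim_{r\to1}\mm_{b,r}\quad\text{for }b=\sqrt{1-\varepsilon},\ 0<\varepsilon<1.
\]
We use the following known results.

\begin{itemize}
\item[(a)] There is a random measure $\mu$, almost surely nonzero and without atoms, such that in probability
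\[
\mu=\lim_{r\to1}\sqrt{\pi\log\tfrac1{1-r}}\;\mm_{1,r}=\lim_{\varepsilon\to0}\mu^\varepsilon .
\]
The total masses in the first limit are bounded in $L^p$ for every $p<1$. See \cite{DRSV1,DRSV2} and \cite[Theorem 1.3]{JS} for the first limit, and \cite{APS,Powell} for the second. Both limits are $\sqrt2$ times the derivative chaos of $X/\sqrt2$ \cite{Lacoin,Powell}.

\item[(b)] Let $E_k$ be the sum of the first $k$ terms of a sequence of independent ${\rm Exp}(1)$ variables. The squared norms of the monic orthogonal polynomials of $\mu^\varepsilon$, of degrees $k\ge0$, are jointly distributed as $E_{k+1}^{-b^2}$. The arguments of their values at $0$, for $k\ge1$, are uniform, independent, and independent of the norms.

This restates \cite[Theorem 2.1]{CN}. There the Verblunsky coefficients $v_k$, $k\ge1$, are independent and rotation invariant with $|v_k|^2\sim{\rm Beta}(1,k/b^2)$, and
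\[
\mu^\varepsilon(S^1)=\Gamma(\varepsilon)\prod_{k\ge1}\frac{1-b^2/k}{1-|v_k|^2}.
\]
To pass to our form, write $1-|v_k|^2=(E_k/E_{k+1})^{b^2}$.

\item[(c)] Girsanov's formula. For $F\ge0$ and $b_i=\sqrt{1-\varepsilon_i}$,
\begin{multline*}
\E\int F(X,x)\prod_{i<j}|x_i-x_j|^{2b_ib_j}\prod_i\mu^{\varepsilon_i}(dx_i)\\
=\int\E F\Big(X-2\sum_ib_i\log|\cdot-x_i|,\,x\Big)\prod_i\Gamma(\varepsilon_i)\lambda(dx_i).
\end{multline*}
This shift of $X$ multiplies $\mu^\varepsilon(dz)$ by $\prod_i|z-x_i|^{-2bb_i}$.
\end{itemize}

For a finite set $A\subset S^1$, define
\[
X_A=2\log|P_A|,\qquad \mu_A=\frac an|P_A|^2\lambda .
\]
Call two arcs $J,J'$ a \emph{$d$-pair} if they have length $d$ and their distance is comparable to $d$. The set $\{x\ne y\}$ has a Whitney covering by products $J\times J'$ of $d$-pairs, with $O(1/d)$ pairs for each dyadic $d$. We put $d_0=n^{-1/1000}$.

\begin{proposition}\label{prop:moments}
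Let $p\in\{\frac12,\frac{19}{20}\}$ and let $J,J'$ be a $d$-pair. Then
\[
\E\,\mu_\Theta(S^1)^p\lesssim1,\qquad
\E\big(\mu_\Theta(J)\mu_\Theta(J')\big)^p\lesssim d^{4p(1-p)}\quad\text{if }d\gtrsim d_0 .
\]
Moreover, $\E(\mu^\varepsilon(J)\mu^{\varepsilon'}(J'))^p\lesssim1$ uniformly in $d,\varepsilon,\varepsilon'$.
\end{proposition}

\begin{proposition}\label{prop:chaos}
As $n\to\infty$, $(X_\Theta,\mu_\Theta)$ converges in law to $(X,\mu)$.
\end{proposition}

Proposition \ref{prop:chaos} is the expected critical counterpart of \cite{NSW,Webb}; see \cite{AN,LNPZ} for closely related results at criticality. It is only a tool here, and we prove it in the form we need. Both propositions remain true for a CUE of size $n+O(1)$.

\subsection{The point process of removed eigenvalues}

We give each $x\in\Theta$ the mark $\mu_{\Theta\setminus x}$, whose total mass is
\[
M_x=\int|z-x|^{-2}\mu_\Theta(dz).
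\]
A large $M_x$ means that $x$ is pinned in the sense of Remark \ref{rem:pinned}. Let $S_t=\{x\in S:M_x\le t\}$.

Write $Y$ for the spectrum of a smaller CUE. Since $|\Delta(Y\cup x)|=|\Delta(Y)||P_Y(x)|$, we have
\begin{align}
\frac an\,\E_n\sum_{x\in\Theta}F(\Theta\setminus x,x)&=\E_{n-1}\int F(Y,x)\,\mu_Y(dx),\label{campbell}\\
\frac{a^2}{n^2}\,\E_n\sum_{x\ne y\in\Theta}F(\Theta\setminus\{x,y\},x,y)&=\E_{n-2}\iint F(Y,x,y)|x-y|^2\mu_Y(dx)\mu_Y(dy).\label{campbell2}
\end{align}
Summing over $S$ instead of $\Theta$ contributes a factor $s=\kappa_na/n$ for each point.

\begin{lemma}\label{lem:pairs}
For $T\ge1$ and $\delta>0$,
\[
\frac{a^2}{n^2}\,\E\,\#\{x,y\in\Theta:\ M_x,M_y\le T,\ d_0\le|x-y|\le\delta\}\lesssim T^{1/10}\delta^{4/5}.
\]
The same quantity for all pairs with $0<|x-y|\le\delta$, without restriction on the masses, is $O(a^2\delta)$.
\end{lemma}

\begin{proof}
Apply \eqref{campbell2}. If $x\in J$ and $y\in J'$ for a $d$-pair, then $M_x,M_y\le T$ forces $\mu_Y(J),\mu_Y(J')\lesssim T/d^2$. The pair $J,J'$ therefore contributes at most a constant times
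\[
d^2\,(T/d^2)^{1/10}\,\E\big(\mu_Y(J)\mu_Y(J')\big)^{19/20}\lesssim T^{1/10}d^{9/5}.
\]
Summing over the Whitney covering gives the first claim. The second holds because the two-point function of the CUE with respect to $\lambda$ is at most $n^2$.
\end{proof}

On the locally compact space $S^1\times\mathcal M$, with the vague topology on measures, define
\[
N_n=\frac an\sum_{x\in\Theta}\delta_{(x,\mu_{\Theta\setminus x})},\qquad
N^\varepsilon=\Gamma(\varepsilon)\int\delta_{(x,\,|\cdot-x|^{-2b^2}\mu^\varepsilon)}\,\lambda(dx).
\]

\begin{proposition}\label{prop:N}
There is a random Radon measure $N$, which is a function of $X$, such that $N^\varepsilon\to N$ in probability as $\varepsilon\to0$, and $(\mu_\Theta,N_n)\to(\mu,N)$ in law. Its mean is given by $\E N(F)=\E\int F(x,\mu)\mu(dx)$.
\end{proposition}

\begin{proof}
Let $F\ge0$ be continuous and vanish on marks of mass larger than $T$. Let $\Psi$ be bounded and continuous. By \eqref{campbell} and (c),
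\begin{align*}
\E[N_n(F)\Psi(X_\Theta)]&=\E_{n-1}\int F(x,\mu_Y)\,\Psi(X_Y+2\log|\cdot-x|)\,\mu_Y(dx),\\
\E[N^\varepsilon(F)\Psi(X)]&=\E\int F(x,\mu^\varepsilon)\,\Psi(X+2b\log|\cdot-x|)\,\mu^\varepsilon(dx).
\end{align*}
The integrals are bounded and continuous functions of the field and the measure. By Proposition \ref{prop:chaos} and (a), both expressions have the same limit.

For the second moments, define the continuous functional
\[
\mathcal J_c(\nu,\nu')=\iint|x-y|^cF\big(x,|\cdot-y|^c\nu\big)F\big(y,|\cdot-x|^c\nu'\big)\,\nu(dx)\nu'(dy).
\]
By \eqref{campbell2} and (c),
\[
\E N_n(F)^2=\E_{n-2}\,\mathcal J_2(\mu_Y,\mu_Y)+O(a/n),\qquad
\E[N^\varepsilon(F)N^{\varepsilon'}(F)]=\E\,\mathcal J_{2bb'}(\mu^\varepsilon,\mu^{\varepsilon'}).
\]
The region $|x-y|>\delta$ contributes to $\mathcal J_c$ at most a constant depending on $\delta$ and $F$. Indeed, a $d$-pair contributes only if $\nu(J),\nu'(J')\lesssim T/d^c$. The region $|x-y|\le\delta$ contributes $O(\delta^{4/5})+o(1)$ to the first expectation, by Lemma \ref{lem:pairs}. The proof of that lemma, with $d^c$ in place of $d^2$, shows that it contributes $O(\delta^{9c/10-1})$ to the second expectation when $c=2bb'\ge3/2$. Hence both second moments converge to $\E\mathcal J_2(\mu,\mu)$.

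It follows that $N^\varepsilon(F)$ is Cauchy in $L^2$. Its limits, over a countable dense family of functions $F$, define $N$. It also follows that
\[
\E\big(N_n(F)-\Psi(X_\Theta)\big)^2\to\E\big(N(F)-\Psi(X)\big)^2 .
\]
The right hand side can be made arbitrarily small by the choice of $\Psi$. With Proposition \ref{prop:chaos}, this gives the joint convergence.
\end{proof}

Let $\Xi$ be, conditionally on $X$, a Poisson process with intensity $\kappa N$. Let $\Xi_n=\sum_{x\in S}\delta_{(x,\mu_{\Theta\setminus x})}$. Since
\[
\E\big(e^{-\Xi_n(F)}\mid\Theta\big)=\exp\big(-\kappa_n(1+O(s))N_n(1-e^{-F})\big),
\]
Proposition \ref{prop:N} gives
\begin{equation}\label{cox}
(\mu_\Theta,\Xi_n)\to(\mu,\Xi)\quad\text{in law}.
\end{equation}
We record some almost sure properties of $\Xi$. Its points $(x,\nu)$ have distinct positions $x$, by Lemma \ref{lem:pairs}. They satisfy $|\cdot-x|^2\nu=\mu$, since this relation is closed. By the formula for $\E N$, the marks $\nu$ have no atoms, so that $\nu=|\cdot-x|^{-2}\mu$. Finally, $\mu(S^1)$ has the law of $1/E_1$ by (a) and (b), so no mark has mass equal to a given $t$. We write $\Xi^t$ for the finite set of positions whose mark has mass at most $t$.

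\subsection{Rational functions}

Let $\nu$ be a nonzero measure without atoms, and $A$ a finite set with $\int|z-x|^{-2}\nu(dz)<\infty$ for all $x\in A$. For $j\ge0$, consider the subspace of $L^2(\nu)$ and the functional given by
\[
V_j(A)={\rm span}\Big(1,z,\dots,z^{j-1};\ \frac1{z-x},\ x\in A\Big),\qquad \ell_j(R)=\lim_{z\to\infty}z^{1-j}R(z).
\]
Let $\rho_j^A\in V_j(A)$ be the vector representing $\ell_j$, and set
\[
G_j(A)=\|\rho_j^A\|^2,\qquad y_j(A)=\rho_j^A(0),\qquad Z(A)=(G_j(A),y_j(A))_{j\ge0}.
\]
The elements of $V_j(A)$ are the quotients $q/P_A$ with $\deg q\le k:=\#A+j-1$, and $\ell_j$ extracts the coefficient of $z^k$ in $q$. Hence $\rho_j^A=\phi/(hP_A)$, where $\phi$ is the monic orthogonal polynomial of degree $k$ for $|P_A|^{-2}\nu$ and $h$ is its squared norm. For $\nu=\mu_\Theta$ and $A=S$, this gives
\begin{equation}\label{dictionary}
G_j=G_j(S),\qquad \alpha_j=P_S(0)\,\frac{y_{j+1}(S)}{G_{j+1}(S)},\qquad j\ge0 .
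\end{equation}

The advantage of this formulation is monotonicity. If $A\subset B$, then $\rho_j^A$ is the projection of $\rho_j^B$ onto $V_j(A)$. Reversing the coefficients of $q$ is an isometry, so evaluation at $0$ has the same norm as $\ell_j$. Therefore
\begin{equation}\label{monotone}
\begin{aligned}
G_j(B)-G_j(A)&={\rm dist}\big(\rho_j^B,V_j(A)\big)^2,\\
|y_j(B)-y_j(A)|^2&\le G_j(B)\big(G_j(B)-G_j(A)\big).
\end{aligned}
\end{equation}

Next we check continuity. For $z,y\in S^1$ we have $1/\overline{(z-y)}=-zy/(z-y)$. By partial fractions, each entry of the Gram matrix of $V_j(A)$ is a linear combination of Fourier coefficients of $\nu$ and of the marks $|\cdot-x|^{-2}\nu$. The coefficients are continuous as long as the points of $A$ are distinct. Let $Z^t$ denote $Z(\Xi^t)$ computed with $\nu=\mu$. The corresponding Gram matrices are invertible, so \eqref{cox} implies
\begin{equation}\label{truncated}
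Z(S_t)\to Z^t\quad\text{in law, for every }t .
\end{equation}

\subsection{The pinned eigenvalues are negligible}

\begin{proposition}\label{prop:pinned}
For each $j\ge0$, we have $G_j(S)=O_P(1)$ and
\[
G_j(S)-G_j(S_t)\le O_P(1)\,t^{-1/30}+o_P(1),
\]
where $O_P(1)$ and $o_P(1)$ do not depend on $t\ge1$.
\end{proposition}

\begin{proof}
We may assume that $m\ge1$. Expand the unit vector $R=\rho_j^S/\|\rho_j^S\|$ in partial fractions:
\[
R=\frac q{P_S}=Q+\sum_{x\in S}\frac{c_x}{z-x},\qquad \deg Q<j,\qquad c_x=\frac{q(x)}{P_{S\setminus x}(x)} .
\]
The polynomial $q$ is orthonormal for $\mu_\Phi$ and depends only on $\Phi$. When we apply \eqref{campbell} to a sum over $x\in S$, the set $\Phi$ becomes a thinning of $Y$ and does not depend on $x$. The key point is that
\begin{equation}\label{probability}
|c_x|^2\mu_Y(dx)=|q(x)|^2\mu_\Phi(dx)\quad\text{is a probability measure.}
\end{equation}
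By the Cauchy--Schwarz inequality, for every $F\ge0$,
\begin{equation}\label{CS}
\E\sum_{x\in S}|c_x|F(\mu_{\Theta\setminus x},x)\le\kappa_n\,\E_{n-1}\Big(\int F(\mu_Y,x)^2\mu_Y(dx)\Big)^{1/2}.
\end{equation}

\emph{Size of the residues.} Write $\int|z-x|^{-1}\mu_\Theta(dz)=I_x+I_x'$, where $I_x$ is the contribution of $|z-x|\ge d_0$. We claim that
\begin{equation}\label{W}
W:=\sum_{x\in S}|c_x|(1+I_x)(1+M_x)^{1/5}=O_P(1),\qquad
W':=\sum_{x\in S}|c_x|I_x'=a^{3/2}d_0^{1/2}\,O_P(1).
\end{equation}
Put $M=\mu_Y(S^1)$ and $\mathcal A=\iint_{|z-x|\ge d_0}|z-x|\,\mu_Y(dz)\mu_Y(dx)$. With $p=19/20$, Proposition \ref{prop:moments} gives
\[
\E M^p\lesssim1,\qquad \E\mathcal A^p\lesssim\sum_{d\text{ dyadic}}d^{\,p-1+4p(1-p)}\lesssim1 .
\]
Since $\mu_\Theta(S^1)$ is tight, we may work on the event $\mu_\Theta(S^1)\le u$. There $I_x\le(uM_x)^{1/2}$, hence $I_x^2\le(uM_x)^{1/2}I_x$. By \eqref{CS}, the expectation of $W$ on this event is at most
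\[
\kappa_n\,\E\big[(1+M)^{1/5}\big(M^{1/2}+(uM)^{1/4}\mathcal A^{1/2}\big)\big].
\]
This is bounded by H\"older's inequality, because $\frac15+\frac14+\frac12=p$.

For $W'$, the Cauchy--Schwarz inequality gives
\[
W'^2\le\Big(\sum_{x\in S}|c_x|^2M_x\Big)\Big(\sum_{x\in S}\mu_\Theta\{|z-x|<d_0\}\Big).
\]
By \eqref{probability}, the first factor has mean $\kappa_n\E M=\kappa_na$. By \eqref{campbell}, the mean of the second factor is $sa/n$ times the mean number of pairs at distance less than $d_0$ in a CUE of size $n+1$. This is $O(a^2d_0)$, and \eqref{W} follows.

\emph{Tightness.} By \eqref{W}, $Q$ is tight in $L^1(\mu_\Theta)$. Since $\mu_\Theta$ converges to a measure of infinite support, $\|Q\|_\infty=O_P(1)$. Now $\ell_j(R)$ is a coefficient of $Q$ if $j\ge1$, and equals $\sum c_x$ if $j=0$. Thus $G_j(S)=|\ell_j(R)|^2=O_P(1)$.

\emph{Separation of the poles.} Apply Lemma \ref{lem:pairs} with $\delta=\eta T^{-1/6}$ and sum over dyadic $T\ge1$. The sum is $O(\eta^{4/5})$. Using also the second part of the lemma, we obtain
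\begin{equation}\label{separation}
\max_{x\ne y\in S}\frac{(1+\max(M_x,M_y))^{-1/6}}{|x-y|}=O_P(1),\qquad
\max_{x\ne y\in S}\frac1{|x-y|}=a^2\,O_P(1).
\end{equation}

\emph{Truncation.} Let $H=\sum_{y\in S\setminus S_t}c_y/(z-y)$, so that $R-H\in V_j(S_t)$. From $|x-y|\le|z-x|+|z-y|$ we get
\[
\Big|\Big\langle\frac1{z-x},\frac1{z-y}\Big\rangle\Big|\le\frac{I_x+I_x'+I_y+I_y'}{|x-y|}.
\]
Use the first bound in \eqref{separation} for the terms $I$, and the second for the terms $I'$. This gives
\begin{align*}
|\langle H,R-H\rangle|&\le\|Q\|_\infty\big(t^{-1/5}W+W'\big)+O_P(1)\big(t^{-1/30}W^2+a^2WW'\big)\\
&\le O_P(1)\,t^{-1/30}+o_P(1).
\end{align*}
Also, $G_j(S)^{1/2}|\langle H,R\rangle|=|\ell_j(H)|\le t^{-1/5}W$. The result follows, because by \eqref{monotone}
\[
G_j(S)-G_j(S_t)\le G_j(S)\|H\|^2=G_j(S)\big(\langle H,R\rangle-\langle H,R-H\rangle\big).\qedhere
\]
\end{proof}

By \eqref{truncated} and the tightness of $G_j(S)$, the increasing limits $G_j^\infty=\lim_tG_j^t$ are almost surely finite. By \eqref{monotone}, $Z^t$ then converges almost surely to a limit $Z^\infty$. Proposition \ref{prop:pinned}, \eqref{monotone} and \eqref{truncated} now yield
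\begin{equation}\label{Zlimit}
Z(S)\to Z^\infty\quad\text{in law}.
\end{equation}
The law of $Z^\infty$ depends only on $\kappa$. It remains to compute it.

\subsection{A solvable model}

In this subsection, $m>\kappa$ is a deterministic integer tending to infinity, $\varepsilon=\kappa/m$ and $b^2=1-\varepsilon$. Let a measure $\nu$ and a set $\widetilde S=\{x_1,\dots,x_m\}$ have joint law proportional to
\begin{equation}\label{model}
\Prob(\mu^\varepsilon\in d\nu)\,|\Delta(\widetilde S)|^2\prod_{i=1}^m\nu(dx_i).
\end{equation}
The measure $\nu$ plays the role of $\mu_\Phi$, and $\widetilde\mu=|P_{\widetilde S}|^2\nu$ that of $\mu_\Theta$. We write $\widetilde Z(A)$ for $Z(A)$ computed with $\widetilde\mu$, and define $\widetilde G_j,\widetilde\alpha_j$ from $\widetilde Z(\widetilde S)$ as in \eqref{dictionary}. The model can be described in two ways.

\begin{lemma}\label{lem:solvable}
As $m\to\infty$, the sequence $(\widetilde G_j,\widetilde\alpha_j)_{j\ge0}$ converges to the law of Theorem \ref{thm:main}.
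\end{lemma}

\begin{proof}
The law of $\nu$ is the law of $\mu^\varepsilon$ tilted by its Toeplitz determinant of size $m$. By (b), this determinant is $\prod_{k\le m}E_k^{\varepsilon-1}$. The tilt affects neither the arguments nor the increments of $E_k$ after time $m$. Integrating over $0<E_1<\dots<E_{m-1}<E_m$, we see that $E_m$ has density proportional to $x^{m\varepsilon-1}e^{-x}$. So $E_m$ is exactly ${\rm Gamma}(\kappa)$. Finally, $\widetilde G_j=E_{m+j}^{b^2}$ and $b\to1$.
\end{proof}

On the other hand, by (c), we can realize \eqref{model} by taking $\widetilde S$ independent of $X$, with density proportional to $|\Delta(\widetilde S)|^{2\varepsilon}$, and setting
\[
\widetilde\mu=|P_{\widetilde S}|^{2\varepsilon}\mu^\varepsilon .
\]
Let $\Omega_t=\{x\in S^1:\int|z-x|^{-2b^2}\mu^\varepsilon(dz)\le t\}$ and $\widetilde S_t=\widetilde S\cap\Omega_t$.

\begin{lemma}\label{lem:samelimit}
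As $m\to\infty$, $\widetilde Z(\widetilde S_t)\to Z^t$ in law, jointly for $t\in\mathbb N$.
\end{lemma}

\begin{proof}
Suppose first that the $x_i$ are independent and uniform. Given $X$, the marked points $(x_i,|\cdot-x_i|^{-2b^2}\mu^\varepsilon)$ form a binomial process with intensity $mN^\varepsilon/\Gamma(\varepsilon)$. This intensity tends to $\kappa N$ by Proposition \ref{prop:N}. So the process converges to $\Xi$, jointly with $\mu^\varepsilon\to\mu$. Also, $\lambda(\Omega_t)=O_P(1)/m$.

The actual mark of $x_i$ contains the further factor $|P_{\widetilde S\setminus x_i}|^{2\varepsilon}$. To remove it, condition on $X$ and $\widetilde S_t$. The remaining points are independent with law $\lambda'=\lambda(\cdot\mid\Omega_t^c)$. Since $\int\log|z-x|\lambda(dx)=0$, we have for $k=1,2$, uniformly in $z\in S^1$,
\[
\int|z-x|^{2k\varepsilon}\lambda'(dx)=1+O\big(\varepsilon^2+\varepsilon\lambda(\Omega_t)^{1/2}\big).
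\]
Hence $|P_{\widetilde S\setminus\widetilde S_t}(z)|^{2\varepsilon}\to1$ in conditional mean square, uniformly in $z$. The finitely many factors $|z-x|^{2\varepsilon}$ with $x\in\widetilde S_t$ are bounded and tend to $1$ away from $x$, and the limiting measures have no atoms. Thus $\widetilde\mu$ and the actual marked points of $\widetilde S_t$ converge to $\mu$ and the marked points of $\Xi^t$. As in \eqref{truncated}, $\widetilde Z(\widetilde S_t)\to Z^t$.

It remains to insert the density $|\Delta|^{2\varepsilon}$. Dyson's integral \cite{Forrester},
\[
\int|\Delta|^{2\theta}d\lambda^m=\frac{\Gamma(1+m\theta)}{\Gamma(1+\theta)^m},
\]
shows that its mean is bounded below and its second moment is bounded. Moreover,
\[
\log|\Delta|^{2\varepsilon}=-\kappa\sum_{k\ge1}\frac{|\tau_k|^2-1}k,\qquad \tau_k=\frac1{\sqrt m}\sum_ix_i^k,
\]
and the terms with $k>K$ have total variance at most $\kappa^2/K$. Conditionally on $X$ and $\widetilde S_t$, the central limit theorem shows that the $\tau_k$ converge to independent standard complex Gaussians. The density is therefore uniformly integrable and asymptotically independent of $(X,\widetilde S_t)$. Inserting it does not change the limit.
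\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Identification of $Z^\infty$}
By Lemmas \ref{lem:solvable} and \ref{lem:samelimit}, along a subsequence, $\widetilde Z(\widetilde S)$ and the $\widetilde Z(\widetilde S_t)$ converge jointly to some $Z^*$ and the $Z^t$. The sequence $(G_j^*)_{j\ge0}$ has the law \eqref{limitlaw}. By \eqref{monotone},
\begin{equation}\label{sandwich}
G_j^\infty\le G_j^*,\qquad |y_j^*-y_j^\infty|^2\le G_j^*(G_j^*-G_j^\infty).
\end{equation}
We show that equality holds.

Compare the CUE of sizes $n$ and $n+1$, with the same $s$. By \eqref{G}, the variable $G_{j+1}/\kappa_n$ for size $n$ is the same function of $\Phi$ as $G_j/\kappa_{n+1}$ for size $n+1$. For $j=0$, this function is the likelihood ratio $\cL_n/\cL_{n+1}$. Applying \eqref{Zlimit} to both sizes, we obtain for every continuous $\chi$ with compact support in $[0,\infty)^{j+1}$
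\begin{equation}\label{bayes}
\E\,\chi(G_1^\infty,\dots,G_{j+1}^\infty)=\kappa^{-1}\,\E\big[G_0^\infty\,\chi(G_0^\infty,\dots,G_j^\infty)\big].
\end{equation}
Letting $\chi\uparrow1$ gives $\E G_0^\infty=\kappa=\E G_0^*$. Hence $G_0^\infty=G_0^*$ almost surely.

Suppose that $G_i^\infty=G_i^*$ for $i\le j$. Size-biasing turns ${\rm Gamma}(\kappa)$ into ${\rm Gamma}(\kappa+1)$, so \eqref{bayes} shows that $G_{j+1}^\infty$ is ${\rm Gamma}(\kappa+j+1)$. This is also the law of $G_{j+1}^*$, and by \eqref{sandwich} the two are equal. By induction and \eqref{sandwich}, $Z^\infty=Z^*$.

\subsubsection*{The phases}
By \eqref{dictionary} and \eqref{Zlimit}, we have proved the theorem for $j\ge0$, up to a unimodular factor common to all $\alpha_j$. Given $m\ge1$, the law of $\Phi$ is invariant under the rotation by $\theta/m$. This rotation fixes $G_j$ and multiplies $\alpha_j$ by $e^{i\theta(1+j/m)}$. Since $m\to\infty$ in probability, every limit law is invariant under a common rotation of the $\alpha_j$. The law \eqref{limitlaw} has the same invariance, so the two coincide.

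\subsubsection*{Negative indices}
Suppose that the theorem holds for the indices $j\ge-i$, and apply it to size $n-1$. Outside the negligible event $m=0$, the law for size $n$ is obtained by tilting with $\cL_n/\cL_{n-1}=\kappa_{n-1}/G_1$ and shifting all indices down by one.

In the limit law, $G_1$ is ${\rm Gamma}(\kappa+1)$. It is independent of the later increments, of the arguments, and of the ratios $G_j/G_{j+1}$ with $j\le0$. These ratios are independent ${\rm Beta}(\kappa,1)$ variables. The tilt by $\kappa/G_1$ has total mass one, so no mass is lost in the limit, and it turns $G_1$ into a ${\rm Gamma}(\kappa)$ variable. After the shift we obtain \eqref{limitlaw} for $j\ge-i-1$.

The last statement of the theorem is the classical independence of the successive ratios of partial sums of independent Gamma variables. \qed

\subsection{Proof of Corollary \ref{cor:mle}}

The sequence $G_j$ is nondecreasing. By \eqref{G}, the smallest maximizer of the likelihood is $n+j$ exactly when $G_j<\kappa_n\le G_{j+1}$. Ties have vanishing probability. By Theorem \ref{thm:main}, for $j\ge0$ the probability tends to
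\[
\int_0^\kappa\frac{x^{\kappa+j-1}e^{-x}}{\Gamma(\kappa+j)}\,e^{-(\kappa-x)}dx=\frac{\kappa^{\kappa+j}e^{-\kappa}}{\Gamma(\kappa+j+1)},
\]
as claimed. \qed

\subsection{Proof of Theorem \ref{thm:linear}}

The following locality principle is due to Breuer and Duits \cite{BrD}; see \cite{DK} for the circle.

\begin{lemma}\label{lem:cumulants}
Let $g$ be a real trigonometric polynomial and $k\ge2$. For $m$ large enough, the $k$-th conditional cumulant of $\tr g(U)$ is a fixed continuous function of finitely many $\alpha_j$.
\end{lemma}

\begin{proof}
Let $\Pi_t$ be the orthogonal projection onto $e^{tg/2}\,{\rm ran}\,\Pi$. The second derivative of the cumulant generating function is $\tr\Pi_tg(1-\Pi_t)g$, and
\[
2\,\partial_t\Pi_t=(1-\Pi_t)g\Pi_t+\Pi_tg(1-\Pi_t).
\]
So the cumulant is a real linear combination of traces of words in $g$, $\Pi$ and $1-\Pi$, each containing both $\Pi$ and $1-\Pi$. After conjugation by a power of $z$, $\Pi$ projects onto the first $m$ vectors of the CMV basis. In this basis, $g$ is a band matrix whose entries are continuous functions of the neighbouring Verblunsky coefficients \cite{Simon}. Only entries at bounded distance from the index $m$ contribute to the traces. Changing the parity of $m$ transposes this block, which does not affect the real cumulant.
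\end{proof}

\paragraph{Case II.} This follows from Theorem \ref{thm:main}, \eqref{trace-det} and Lemma \ref{lem:cumulants}.

\paragraph{Case III.} Increasing $s$ amounts to thinning $\Phi$ further. Hence two quantities are nonincreasing in $s$: the mean $\E|\alpha_0|^2=\E|\E(\det U\mid\Phi)|^2$, and the total variation distance $\E(1-G_0/\kappa_n)_+$ between $\cL_n$ and $\cL_{n-1}$. Compare with $s'=\kappa'a/n$ for a fixed $\kappa'$. By Theorem \ref{thm:main}, their upper limits are at most $1/(1+\kappa')$ and $1/\sqrt{\kappa'}$ respectively. So both tend to $0$.

Now $\alpha_j$ is the same function of $\Phi$ as the variable $\alpha_0$ for size $n+j$. Therefore $\alpha_j\to0$ in probability for every $j\in\mathbb Z$. Let $g$ be a trigonometric polynomial. By Lemma \ref{lem:cumulants}, the conditional cumulants of order at least $2$ converge in probability to their values for $\alpha\equiv0$. These are the cumulants for a large CUE, namely $\sigma^2,0,0,\dots$ \cite{DE}. Since $\Var\tr g(U)\le\sigma^2$, the conditional mean tends to $0$. This proves the claim for trigonometric polynomials. The same variance bound extends it to all $g$ with $\sigma^2<\infty$.

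\paragraph{Case I.} For $x\in S$, let $u_x$ be the polynomial $P_{S\setminus x}$ normalized in $L^2(f\lambda)$. The density \eqref{posterior} is the squared modulus of a Slater determinant. Up to a scalar, $u_x$ is this determinant as a function of one variable, the others being fixed at $S\setminus x$. The one-particle density matrix of a Slater determinant is its projection, so $\E(\sum_{x\in S}u_xu_x^*\mid\Phi)=\Pi$. Consequently,
\begin{align*}
\Var(\tr g(U)\mid\Phi)&=\E\Big(\sum_{x\in S}\|(1-\Pi)gu_x\|^2\,\Big|\,\Phi\Big)\\
&\le\E\Big(\sum_{x\in S}\big(\|gu_x\|^2-|\langle gu_x,u_x\rangle|^2\big)\,\Big|\,\Phi\Big).
\end{align*}
The last summand is the variance of $g$ under $\mu_{\Theta\setminus x}/M_x$. By \eqref{campbell}, with $M=\mu_Y(S^1)$,
\[
\E\Var(\tr U^k\mid\Phi)\le\kappa_n\,\E_{n-1}\frac1{2M}\iint|z^k-w^k|^2\mu_Y(dz)\mu_Y(dw).
\]
If $|k|\ge d_0^{-1/2}$, the expectation on the right is at most $2\E M=2a\lesssim\log(2+|k|)$. Otherwise, use the Whitney covering, the inequality $\mu_Y(J)\mu_Y(J')/M\le(\mu_Y(J)\mu_Y(J'))^{1/2}$, and Proposition \ref{prop:moments} with $p=1/2$. The expectation is then at most a constant times
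\[
k^2d_0^2a+\sum_{d\text{ dyadic}}\min(1,k^2d^2)\lesssim\log(2+|k|).
\]
By rotation invariance, the variables $\tr U^k-\E(\tr U^k\mid\Phi)$, $k\in\mathbb Z$, are orthogonal. This gives \eqref{recovery}. For the indicator of an arc we have $g_k=O(1/|k|)$, and rounding the conditional mean recovers $\#(\Theta\cap\gamma)$.

\medskip
In all three cases $\E\Var(\tr U\mid\Phi)\to\kappa/(1+\kappa)$, which is \eqref{explained}. \qed

\appendix

\section{Proof of Proposition \ref{prop:moments}}\label{app:moments}

\subsubsection*{Gaussian comparison}
The next lemma combines the loop equation \cite{Johansson} with Gaussian interpolation. See \cite{Lambert} for related estimates at such distances from the circle.

\begin{lemma}\label{lem:compare}
Let $F$ be a bounded $C^2$ function of the values of a field at finitely many points $z_i$ with $|z_i|\le r<1$. Suppose that $\sum_i|\partial_iF|+\sum_{i,j}|\partial_i\partial_jF|\le\Lambda$. Then
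\[
|\E F(X_\Theta)-\E F(X)|\lesssim\frac{\Lambda\log^2n}{n(1-r)} .
\]
\end{lemma}

\begin{proof}
Let $\eta=\sum_{x\in\Theta}\delta_x-n\lambda$, and let $D$ be the supremum of $|\eta(J)|$ over all arcs $J$. The number of eigenvalues on an arc is a sum of independent Bernoulli variables and has variance $O(\log n)$. Bernstein's inequality and a union bound give $\E D^2\lesssim\log^2n$. Moreover, $|\eta(u)|\lesssim D\|u'\|_{L^1}$ for smooth $u$.

We have $X_\Theta(z_i)=\eta(u_i)$, where $u_i+\mathrm iv_i=2\log(1-\bar z_ix)$. Let $\Psi$ be a function of the $\eta(u_j)$. Integrating by parts along the vector field which moves each eigenangle with velocity $v_i$, we find
\[
n\,\E[\eta(u_i)\Psi]=-\E[T_i\Psi]-\sum_j\E\big[\big(n\lambda(v_iu_j')+\eta(v_iu_j')\big)\partial_j\Psi\big],
\]
where
\[
T_i=\frac{\mathrm i}2\iint\frac{v_i(x)-v_i(y)}{x-y}\,(x+y)\,\eta(dx)\eta(dy).
\]
Here $-\lambda(v_iu_j')=\E X(z_i)X(z_j)$ and $|\eta(v_iu_j')|\lesssim D/(1-r)$. The identity
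\[
\frac{\log(1-\bar zx)-\log(1-\bar zy)}{x-y}=-\int_0^{\bar z}\frac{dw}{(1-wx)(1-wy)}
\]
gives $|T_i|\lesssim D^2\int_0^r(1-w)^{-2}dw\le D^2/(1-r)$.

Now differentiate $\E F(\sqrt tX_\Theta+\sqrt{1-t}X)$ in $t$, with $X$ independent of $\Theta$. Apply the above formula with $\Psi=\partial_iF$. The covariance terms cancel against Gaussian integration by parts. What remains is $O\big(t^{-1/2}\Lambda\,\E(1+D^2)/(n(1-r))\big)$, and we integrate over $t\in(0,1)$.
\end{proof}

A function of the form $\log\sum_iw_ie^{X(z_i)}$ with $w_i\ge0$ satisfies the derivative bound with $\Lambda=3$. By Riemann sums, the lemma therefore applies to smooth functions of integrals $\log\int e^Xd\sigma$.

\subsubsection*{A coupling}
For $|\zeta|\le1$, let $\Prob^\zeta$ be the law of a CUE $Y$ of size $n$, tilted by $|P_Y(\zeta)|^2$. The normalization is $\E|P_Y(\zeta)|^2=K(\zeta,\zeta)$, where $K(z,w)=\sum_{k=0}^n(z\bar w)^k$. This law is the determinantal process of the polynomials of degree at most $n$ which vanish at $\zeta$.

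Determinantal processes of nested subspaces can be coupled monotonically \cite{Goldman,Lyons}. Hence $\Prob^\zeta$ is the law of $\Theta\setminus y$, where $\Theta$ is a CUE of size $n+1$ and $y\in\Theta$. Comparing intensities, we see that $y$ has density $|K(y,\zeta)|^2/K(\zeta,\zeta)$.

Likewise, let $\Prob^{x,x'}$ be the tilt by $|P_Y(x)P_Y(x')|^2$, for distinct $x,x'\in S^1$. By \eqref{campbell2}, its normalization is at most $(n+2)^2/|x-x'|^2$. It is obtained from a CUE of size $n+2$ by two successive deletions. The normalized kernels at $x$ and $x'$ have inner product $O(1/(n|x-x'|))$. So if $|x-x'|\gtrsim d_0$, the deleted points lie within $n^{-1/2}$ of $x$ and $x'$ respectively, with probability $1-O(n^{-1/2})$.

\subsubsection*{The Gaussian bounds}
Let $J,J'$ be a $d$-pair, $1-r<d$, and $b,b'\le1$. Multiply the covariance between the fields on $J$ and on $J'$ by $t\in[0,1]$. This covariance is at most $2\log(1/d)+O(1)$. By Gaussian interpolation, the logarithmic $t$-derivative of $\E(\mm_{b,r}(J)\mm_{b',r}(J'))^p$ is at most $2p^2\log(1/d)+O(1)$. Thus
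\[
\E\big(\mm_{b,r}(J)\mm_{b',r}(J')\big)^p\lesssim d^{-2p^2}\,\E\,\mm_{b,r}(J)^p\;\E\,\mm_{b',r}(J')^p .
\]
Let $1-r'=(1-r)/d$. Dilate $J$ to unit length. Up to $O(1)$, the covariance of $X(r\,\cdot)$ on $J$ becomes $2\log(1/d)$ plus the covariance of $X(r'\,\cdot)$. Kahane's convexity inequality (see \cite{Powell}) gives
\[
\E\,\mm_{b,r}(J)^p\lesssim d^{p+b^2p(1-p)}\,\E\,\mm_{b,r'}(S^1)^p .
\]
Therefore
\begin{equation}\label{gaussiantwo}
\E\big(\mm_{b,r}(J)\mm_{b',r}(J')\big)^p\lesssim d^{(2+b^2+b'^2)p(1-p)}\,\E\,\mm_{b,r'}(S^1)^p\;\E\,\mm_{b',r'}(S^1)^p .
\end{equation}
By (b), $\E\mu^\varepsilon(S^1)^p=\Gamma(1-b^2p)$ is bounded. Letting $r\to1$ in \eqref{gaussiantwo} proves the last claim of Proposition \ref{prop:moments}.

\subsubsection*{The CUE bounds}
Take $r=1-n^{-1/2}$. Regard
\[
B_0=a^2\,\mm_{1,r}(J)\,\mm_{1,r}(J'),\qquad B=d^4+\big(B_0^{-1}+n^{-1/20}\big)^{-1}
\]
as functions of the field. By \eqref{gaussiantwo} and (a), $\E B_0(X)^p\lesssim d^{4p(1-p)}$. We use the elementary inequality
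\[
\big(\mu_\Theta(J)\mu_\Theta(J')\big)^p\le B(X_\Theta)^p+\mu_\Theta(J)\mu_\Theta(J')\,B(X_\Theta)^{p-1}.
\]
By Lemma \ref{lem:compare}, the first term has mean $\E B(X)^p+O(n^{-1/3})\lesssim d^{4p(1-p)}$.

The mean of the second term is at most a constant times
\begin{equation}\label{palmterm}
a^2d^{-2}\int_J\int_{J'}\E^{x,x'}\big[B(X_Y)^{p-1}\big]\,\lambda(dx)\lambda(dx').
\end{equation}
Let $C_x(z)=-2\log|1-r\bar xz|$. In the coupling above, with probability $1-O(n^{-1/2})$, we have $X_Y=X_\Theta+C_x+C_{x'}+O(1)$ on $|z|=r$. The $O(1)$ term changes $B$ by a bounded factor. Since $B^{p-1}\lesssim d^{-4}$, Lemma \ref{lem:compare} allows us to replace $X_\Theta$ by $X$. By Girsanov's formula, \eqref{palmterm} is then at most a constant times
\[
\E\big[B_0(X)B(X)^{p-1}\big]+n^{-1/3}\lesssim\E B_0(X)^p+a^2n^{-(1-p)/20}+n^{-1/3}\lesssim d^{4p(1-p)} .
\]
Here we used $\E B_0(X)\lesssim a^2$ and $d\gtrsim d_0$.

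The bound on $\E\mu_\Theta(S^1)^p$ follows in the same way, with $B_0=a\,\mm_{1,r}(S^1)$, $d=1$, and $\Prob^x$ in place of $\Prob^{x,x'}$. \qed

\section{Proof of Proposition \ref{prop:chaos}}\label{app:chaos}

Let $L=(\log n)^{10}$, $r=1-L/n$, and
\[
\nu_Y(dx)=a\,|P_Y(rx)|^2\lambda(dx)/K(r,r).
\]
For a CUE $Y$ of size $n$, Lemma \ref{lem:compare} and (a) show that $(X_Y,\nu_Y)\to(X,\mu)$ in law. Fix a continuous function $g$ with $1\le g\le2$. It suffices to prove that $\mu_Y(g)-\nu_Y(g)\to0$ in probability.

Both variables are tight, the first by Proposition \ref{prop:moments}. It is therefore enough to show that
\[
\E\big[(\mu_Y(g)-\nu_Y(g))\,\psi(Y)\big]\to0
\]
whenever $\psi(Y)$ is a compactly supported $C^1$ function of $(\mu_Y(g),\nu_Y(g))$. Indeed, we can take $\psi$ to be their difference times a cutoff. The expectation equals $a\int g(x)(\E^x\psi-\E^{rx}\psi)\lambda(dx)+o(1)$. So we must prove that, uniformly in $x\in S^1$,
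\begin{equation}\label{goal}
\E^x\psi-\E^{rx}\psi=o(1/a).
\end{equation}
We may discard events of probability $O(1/L)$.

\subsubsection*{Reduction to one value of the polynomial}
Realize $\Prob^x$ and $\Prob^{rx}$ as $Y=\Theta\setminus y$ and $Y'=\Theta\setminus y'$, with the same CUE $\Theta$ of size $n+1$. From the densities of $y$ and $y'$, we may assume that both lie at distance between $1/(Ln)$ and $L^2/n$ from $x$. Let $J=\{z\in S^1:|z-x|\le L^3/n\}$. Outside $J$, the densities of $\mu_Y,\nu_Y$ agree with those of $\mu_{Y'},\nu_{Y'}$ up to a factor $1+O(1/L)$.

If $|\zeta|,|\zeta'|\in\{r,1\}$, then
\[
\E^\zeta\big|P(\zeta')/P(\zeta)\big|^2=K(\zeta',\zeta')/K(\zeta,\zeta)\lesssim L .
\]
By Markov's inequality, we may assume that
\begin{align*}
&(\mu_Y+\nu_Y)(J)\le L^7n^{-2}|P_Y(x)|^2, && |P_Y(rx)|\le L|P_Y(x)|,\\
&(\mu_{Y'}+\nu_{Y'})(J)\le L^7n^{-2}|P_{Y'}(rx)|^2, && |P_{Y'}(x)|\le L|P_{Y'}(rx)|.
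\end{align*}
Put $w=|P_\Theta(rx)|^2$. It follows that the values of $|P_Y|^2$ and $|P_{Y'}|^2$ at $x$ and $rx$ are all of the form $n^2wL^{O(1)}$. So, for some constant $C$, each of the four measures gives mass at most $L^Cw$ to $J$. Also, $\mu_Y(S^1),\mu_{Y'}(S^1)\ge L^{-C}w$, because $|P(x)|^2\le(n+1)\int|P|^2d\lambda$ for a polynomial $P$ of degree $n$.

If $w\le L^{-C-1}$, then $|\psi(Y)-\psi(Y')|\lesssim1/L$. If $\psi(Y)$ or $\psi(Y')$ is nonzero, then $w\lesssim L^C$, and hence $\nu_{Y'}(S^1)\le L^{2C+1}$. Thus \eqref{goal} reduces to
\begin{equation}\label{bad}
\Prob\big(w\ge L^{-C-1},\ \nu_{Y'}(S^1)\le L^{2C+1}\big)=o(1/a).
\end{equation}

\subsubsection*{A barrier estimate}
Let $r_j=1-e^{-j}$. Let $\mathcal B$ be the event that $\max_{|z|=r_j}|P(z)|^2>L^{2C+3}e^{2j}$ for some integer $0\le j\le\log(n/L)$. By subharmonicity, this maximum is at most a constant times $e^j\int|P(r_{j+1}z)|^2\lambda(dz)$, which has mean $O(e^{2j})$ under the CUE. Hence $\Prob(\mathcal B)\lesssim L^{-2C-3}\log n$. By rotation invariance,
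\[
\Prob^{rx}\big(\mathcal B,\ \nu(S^1)\le L^{2C+1}\big)=a^{-1}\,\E\big[\nu(S^1);\ \mathcal B,\ \nu(S^1)\le L^{2C+1}\big]\lesssim1/L .
\]
So we may assume that $\mathcal B$ fails for $Y'$. Since $P_\Theta=(z-y')P_{Y'}$ and $|r_jx-y'|\lesssim Le^{-j}$, the event in \eqref{bad} then implies
\begin{equation}\label{barrier}
X_\Theta(r_jx)\le h\quad\text{for all }j\le\log(n/L),\qquad X_\Theta(rx)\ge-h,
\end{equation}
where $h$ is a constant multiple of $\log\log n$.

Apply Lemma \ref{lem:compare} to a product of smooth cutoffs, for which $\Lambda\lesssim\log^2n$. This replaces $X_\Theta$ by $X$ and $h$ by $h+1$, at a cost $O(\log^4n/L)$.

Each $X(r_jx)$ differs from the partial sum of its series over $k\le e^j$ by a Gaussian of bounded variance. For the last index $j$, the same is true of $X(rx)$. These partial sums are the values of a Brownian motion at times with bounded gaps, the last of which is $\tau\asymp\log n$. Outside an event of probability $O(e^{-ch^2}\log n)$, \eqref{barrier} forces this Brownian motion to stay below $4h$ on $[0,\tau]$ and to end above $-4h$. By the reflection principle, the probability of this is $O(h^3\tau^{-3/2})=o(1/a)$. This proves \eqref{bad}. \qed

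\end{document}
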